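\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cst}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Is}{\operatorname{Is}}

\title{Sharp trace Gagliardo-Nirenberg-Sobolev inequalities beyond convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Zugmeyer's sharp trace Gagliardo-Nirenberg-Sobolev inequality from convex cones to all Lipschitz epigraphs, for every norm and every $p>1$, and we determine the equality cases. We compute the best constant on all convex epigraphs, and on saddle-shaped ones. For a smooth norm, we prove that the original inequality holds, with the same formula for the constant and the same extremals, on narrow cones over arbitrary Lipschitz star bodies. It holds for all norms at once only on convex cones.
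\end{abstract}

\section{Introduction and main results}

The trace Sobolev inequality on the half-space states that, for $1<p<n$ and $f\in C_c^\infty(\R^n)$,
\[
\norm{f}_{L^{p(n-1)/(n-p)}(\partial\R^n_+)}\leq C\norm{\nabla f}_{L^p(\R^n_+)}.
\]
Its best constant is due to Escobar \cite{escobar} and Beckner \cite{beckner} for $p=2$. Nazaret \cite{nazaret} found it for all $p$ and all norms, by the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CENV}. It is the endpoint of a family of sharp Gagliardo-Nirenberg inequalities, obtained by Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCEFGG} (see also Nguyen \cite{nguyen}), which Zugmeyer \cite{zugmeyer} carried over to convex cones. Recently, Zhou, Zhang and Zou \cite{ZZZ} classified the extremals on convex cones, and do \'O and Silva \cite{doO} proved a weighted trace Sobolev inequality there. Our aim is to find the best constant on domains which are not cones, or not convex.

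Let us fix the notation. We take $n\geq2$, and write $x=(x',x_n)\in\R^{n-1}\times\R$ and $e=(0,1)$. The norm $\norm{\cdot}$ on $\R^n$ is arbitrary, $B$ is its closed unit ball, and gradients are measured in the dual norm $\norm{\cdot}_*$. Euclidean length and volume are written $|\cdot|$. Throughout, $a>p>1$, $a\geq n$, $p'=p/(p-1)$, and
\[
q=p\frac{a-1}{a-p},\qquad s=\frac{pa}{a-p},\qquad \gamma=\frac{a-p}{p-1},\qquad \alpha=q\gamma=a+\gamma,\qquad \theta=\frac{\gamma}{\alpha-n}.
\]
We do not assume $p<n$. Thus $q$ is any exponent in $(p,p\frac{n-1}{n-p}]$ if $p<n$, and in $(p,\infty)$ otherwise. For an open set $U$, let $\X(U)$ be the space of all $f\in L^s(U)\cap L^q(U)$ with $\nabla f\in L^p(U)$, and let
\[
\E(f)=\norm{\nabla f}_{L^p(U)}^{q\theta}\norm{f}_{L^q(U)}^{q(1-\theta)}.
\]
When $a=n$ we have $\theta=1$; the condition $f\in L^q(U)$ is then dropped, and so are all terms with coefficient $a-n$.

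Let $\varphi:\R^{n-1}\to\R$ be locally Lipschitz, and let $\Omega=\{x_n>\varphi(x')\}$ be its epigraph. We denote by $D(\Omega)\in(0,\infty]$ the best constant in
\begin{equation}\label{eq:GN}
S(f):=\int_{\R^{n-1}}|f|^q(x',\varphi(x'))\dd x'\leq D(\Omega)\,\E(f),\qquad f\in\X(\Omega).
\end{equation}
For a nonempty open set $L$ with $0\notin\overline L$, put
\[
I(L)=\int_L\norm{z}^{-\alpha}\dd z,\qquad \Cst(L)=(\alpha-n)\,\gamma^{-q\theta}\,I(L)^{-1/(\alpha-n)}.
\]
In this notation, the main theorem of \cite{zugmeyer} says that
\begin{equation}\label{eq:Z}
D(\Omega)=\Cst(\Omega+e)
\end{equation}
if $\Omega$ is a convex cone and $p<n$. By \cite{ZZZ}, the extremals are then the functions
\begin{equation}\label{eq:bubbles}
c\,\norm{x-x_0+te}^{-\gamma},\qquad c\neq0,\quad t>0,\quad \Omega-x_0\text{ is a cone with vertex }0.
\end{equation}
Our first result requires neither convexity nor homogeneity of $\varphi$.

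\begin{thrm}[Trace Gagliardo-Nirenberg inequality on Lipschitz epigraphs]\label{th:main}
Let $\varphi,\psi:\R^{n-1}\to\R$ be Lipschitz, with $\psi$ convex. For $z',\xi\in\R^{n-1}$, set
\[
h(z')=\sup_{x'}\,z'\cdot\nabla(\varphi+\psi)(x'),\qquad K_\xi=\{z\in\R^n:\ z_n>h(z')-\xi\cdot z'\},
\]
the supremum being taken over the points of differentiability. Then, for every $f\in\X(\Omega)$,
\begin{equation}\label{eq:main}
\int_{\R^{n-1}}\frac{|f|^q(x',\varphi(x'))}{\Cst(K_{\nabla\psi(x')}+e)}\dd x'\leq\E(f).
\end{equation}
Equality holds for $f\neq0$ if, and only if, $\psi$ is affine, $\Omega$ is a translate of a convex cone, and $f$ has the form \eqref{eq:bubbles}.
\end{thrm}

The results of \cite{zugmeyer,ZZZ} just quoted are the case where $\psi=0$, $\Omega$ is a convex cone and $p<n$. In general, $\psi$ is there to absorb the concave part of $\varphi$, and this can lead to the exact constant. For convex $\varphi_1$, write $\varphi_1^\infty(y)=\lim_{t\to\infty}\varphi_1(ty)/t$.

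\begin{coro}[Sharp inequality on saddles]\label{co:saddle}
Let $0\leq k\leq n-1$ and $\varphi(y,z)=\varphi_1(y)-\varphi_2(z)$ on $\R^k\times\R^{n-1-k}$, where $\varphi_1,\varphi_2$ are convex and Lipschitz, and one of them is positively homogeneous of degree $1$. Then
\[
D(\Omega)=\sup_\xi\Cst(K_\xi+e),\qquad K_\xi=\{x_n>\varphi_1^\infty(y)-\xi\cdot z\},
\]
where $\xi$ ranges over the gradients of $\varphi_2$. There is no extremal unless $\Omega$ is a translate of a convex cone.
\end{coro}

This covers all concave Lipschitz functions $\varphi$, and all conical epigraphs in the plane. For the Euclidean norm, the saddle $\{x_3>|x_1|-|x_2|\}$ has the same constant as the wedge $\{x_3>|x_1|-x_2\}$. A single transport map, which corresponds to $\psi=0$, would only give the larger constant of the pyramid $\{x_3>|x_1|+|x_2|\}$. The purely concave case is a functional counterpart of the isoperimetric inequalities outside convex sets of Choe, Ghomi and Ritor\'e \cite{CGR} and of Fusco, Julin, Morini and Pratelli \cite{FJMP}; see \cite{aniso} for anisotropic energies and \cite{chenlan} for Sobolev inequalities in that setting.

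For convex domains, no growth assumption is needed.

\begin{thrm}[Sharp inequalities on convex domains]\label{th:convex}
Let $\varphi$ be convex with $\varphi(0)=0$, and let $K$ be the interior of the recession cone $\{z:\Omega+z\subset\Omega\}$.
\begin{enumerate}
\item[(i)] If $K$ is empty, then $D(\Omega)=\infty$. Otherwise $D(\Omega)=\Cst(K+e)$; extremals exist if, and only if, $\Omega$ is a translate of $K$, and they are the functions \eqref{eq:bubbles}.
\item[(ii)] Let $P(x')=1+\varphi(x')-x'\cdot\nabla\varphi(x')$. For every $f\in\X(\Omega)$ for which the integral converges absolutely,
\[
\int_{\R^{n-1}}|f|^q(x',\varphi(x'))P(x')\dd x'\leq\Cst(\Omega+e)\,\E(f).
\]
For $f(x)=\norm{x+e}^{-\gamma}$ the integral always converges absolutely, and there is equality.
\end{enumerate}
\end{thrm}

Part (i) parallels the isoperimetric comparison of a convex set with its asymptotic cone \cite{RV}. Part (ii) is proved in \cite{zugmeyer} under a growth condition on $\varphi$, for $a=n>p$, and in an additive form for $a>n>p$.

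Finally, we ask whether \eqref{eq:Z} itself needs convexity. For a bounded open set $\Sigma\subset\R^{n-1}$, let $\Is(\Sigma)$ be the largest constant in the relative isoperimetric inequality
\[
\operatorname{Per}(F;\Sigma)\geq\Is(\Sigma)\,|\Sigma|^{\frac1{n-1}}\min(|F|,|\Sigma\setminus F|)^{\frac{n-2}{n-1}},\qquad F\subset\Sigma.
\]

\begin{thrm}[Sharp inequality on non-convex cones]\label{th:cones}
Let $\varphi$ be Lipschitz and positively homogeneous of degree $1$, and let $\Sigma=\{\varphi<1\}$ be the cross-section of $\Omega$.
\begin{enumerate}
\item[(i)] Let $n\geq3$, and let the norm be $C^2$ near $e$. There is $\delta>0$, depending only on $n$ and the norm, with the following property. If $\Sigma\subset\{|x'|<\delta\}$ and $\Is(\Sigma)\geq1/\delta$, then \eqref{eq:Z} holds for all $p$ and $a$, and the extremals are exactly the functions $c\norm{x+te}^{-\gamma}$, $c\neq0$, $t>0$.
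\item[(ii)] For given $p$ and $a$, \eqref{eq:Z} holds for every norm if, and only if, $\Omega$ is convex.
\end{enumerate}
\end{thrm}

If $\varphi>0$ away from the origin, $\Sigma$ is a bi-Lipschitz image of a ball, so $\Is(\Sigma)>0$. Since $\Is(\Sigma/M)=M\Is(\Sigma)$, part (i) applies to $M\varphi$ for all large $M$, however far $\Sigma$ is from being convex. The closest result we know of is that of Baer and Figalli \cite{BF}, on the isoperimetric problem in almost convex cones. We do not have a formula for $D(\Omega)$ on all cones when $n\geq3$. The natural candidate, the supremum of $\Cst(\,\cdot+e)$ over the tangent cones of $\Omega$, is refuted at the end of section \ref{se:cones}.

Section \ref{se:gen} contains a transport inequality and a partition lemma. The theorems are proved in section \ref{se:sharp}. Approximation and integration by parts are dealt with in appendix \ref{se:app}.

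\section{Generalities}\label{se:gen}

Besides $I(L)$, we use $J(L)=\int_L\norm{z}^{-p'a}\dd z$ and the constant $A=\frac{a-1}{p-1}\gamma^{-p}$. The exponents satisfy
\[
\alpha=p'(a-1),\qquad s=p'(q-1),\qquad \frac qs=1-\frac1a,\qquad \frac qp=1+\frac1\gamma .
\]
We fix cut-offs $\eta_k(x)=\eta(|x|/k)$, where $\eta$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The letter $\nu$ denotes the \emph{inner} unit normal, so that $\nu\dd\mathcal H^{n-1}=(-\nabla\varphi,1)\dd x'$ on $\partial\Omega$. By Lemma \ref{le:approx}, $S(f)=-\int_\Omega\partial_n|f|^q$.

\subsection{Scaling and lower bounds}

For $I>0$ and $f\in\X(U)$, let
\[
\Phi(I,f)=\gamma^{1-q}I^{-1/\gamma}\norm{\nabla f}_{L^p}^q+(a-n)\norm f_{L^q}^q.
\]
We record the two optimizations performed in \cite{BCEFGG,zugmeyer}.

\begin{lemm}\label{le:scaling}
Let $f\in\X(U)$ with $\nabla f\neq0$.
\begin{enumerate}
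\item[(i)] Let $I,\tau>0$ and $\beta\in\R$ satisfy $I+\tau^q\beta\leq A\tau^p\norm{\nabla f}^p_{L^p}+(a-n)\tau^q\norm f^q_{L^q}$. Then $\beta\leq\Phi(I,f)$, and the conclusion is strict if the hypothesis is.
\item[(ii)] $\min_{\lambda>0}\lambda^{-1}\Phi(I(\lambda L),f)=\Cst(L)\E(f)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Y=\gamma^{-q}I^{-1/\gamma}\norm{\nabla f}_{L^p}^q$. Since $1-p/q=(p-1)/(a-1)$,
\[
A\tau^{p-q}\norm{\nabla f}_{L^p}^p=\frac{a-1}{p-1}(\tau^{-q}I)^{1-p/q}\,Y^{p/q}\leq\tau^{-q}I+\gamma Y,
\]
which gives (i). For (ii), take $I=I(L)$. As $I(\lambda L)=\lambda^{n-\alpha}I$, we are minimizing
\[
(\alpha-n)\left(\theta\lambda^{(1-\theta)/\theta}Y+(1-\theta)\lambda^{-1}\norm f_{L^q}^q\right),
\]
and the minimum is $(\alpha-n)Y^\theta\norm f_{L^q}^{q(1-\theta)}$. It is reached at $\lambda=(\norm f_{L^q}^q/Y)^\theta$ if $a>n$, and at every $\lambda$ if $a=n$.
\end{proof}

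Let $U$ have locally Lipschitz boundary, with $-e\notin\overline U$, and let $f_0(x)=\norm{x+e}^{-\gamma}$. Almost everywhere, $f_0^q=\norm{x+e}^{-\alpha}$, $\norm{\nabla f_0}_*^p=\gamma^pf_0^q$ and $\operatorname{div}(f_0^q\,(x+e))=(n-\alpha)f_0^q$. The divergence theorem gives
\begin{equation}\label{eq:model}
\lim_{k\to\infty}\int_{\partial U}\eta_kf_0^q\,(x+e)\cdot\nu=(\alpha-n)I(U+e)=\Cst(U+e)\E(f_0).
\end{equation}
If $U$ is a cone, then $x\cdot\nu=0$ and the left-hand side equals $-\int_U\partial_nf_0^q$. The quotient $S/\E$ is invariant under translations and dilations of $\Omega$ and $f$. Hence, when $\Omega$ is a cone, it equals $\Cst(\Omega+e)$ for every function $c\norm{x+te}^{-\gamma}$.

\begin{lemm}\label{le:blowup}
Suppose that the indicator functions of $\lambda_k\Omega+y_k$, with $\lambda_k>0$, converge almost everywhere to that of $\Omega'$. If $\Omega'$ is a locally Lipschitz epigraph, then $D(\Omega)\geq D(\Omega')$. If $\Omega'$ is a nonempty open convex cone with $-e\notin\overline{\Omega'}$, then $D(\Omega)\geq\Cst(\Omega'+e)$.
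\end{lemm}

\begin{proof}
For a compactly supported Lipschitz function $f$ on $\R^n$, the inequality $-\int\partial_n|f|^q\leq D(\Omega)\E(f)$ holds on each $\lambda_k\Omega+y_k$. It involves only volume integrals, so it passes to $\Omega'$. The first claim follows by density. For the second, use $f=\eta_kf_0$ on $\Omega'$ and let $k\to\infty$.
\end{proof}

\subsection{Transport onto a convex set}

In this subsection, $U$ is a connected open set of infinite volume with locally Lipschitz boundary, and $L$ is a nonempty open convex set with $0\notin\overline L$. On $\partial U$, set
\[
P_L=\inf_{z\in L}z\cdot\nu\in[-\infty,\infty),
\]
with the convention $0\cdot\infty=0$. The next lemma follows the scheme of \cite{CENV,MV,nazaret}, and its equality case that of \cite{CENV,ZZZ}. What matters here is that $U$ and $L$ are unrelated.

\begin{lemm}\label{le:transport}
Let $0\leq f\in\X(U)$ satisfy $\int_Uf^s=J(L)$ and $\int_{\partial U}f^q(P_L)_-<\infty$. Then
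\begin{equation}\label{eq:transport}
I(L)+\int_{\partial U}f^qP_L\leq A\int_U\norm{\nabla f}_*^p+(a-n)\int_Uf^q.
\end{equation}
If equality holds, then $U=x_1+\lambda L$ and $f=c\norm{x-x_1}^{-\gamma}$ for some $x_1\in\R^n$ and $\lambda,c>0$.
\end{lemm}

\begin{proof}
By McCann's theorems \cite{mccann95,mccann97}, there is a lower semicontinuous convex function $\chi$ such that $T=\nabla\chi$ pushes $f^s\mathbf 1_U\dd x$ forward to $\norm z^{-p'a}\mathbf 1_L\dd z$. The function $f$ vanishes almost everywhere outside the interior $O$ of $\{\chi<\infty\}$, and
\begin{equation}\label{eq:MA}
f^s=\norm T^{-p'a}\det\nabla^2\chi\qquad\text{almost everywhere on }\{f>0\}.
\end{equation}
Here $\nabla^2\chi$ is the Alexandrov Hessian, and $\Delta\chi$ will be its trace. Therefore $I(L)=\int f^s\norm T^{p'}=\int f^q(\det\nabla^2\chi)^{1/a}$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:AMGM}
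aI(L)\leq\int_Uf^q\Delta\chi+(a-n)\int_Uf^q.
\end{equation}
By Lemma \ref{le:ipp},
\begin{equation}\label{eq:ipp}
\int_Uf^q\Delta\chi+\int_{\partial U}f^qP_L\leq q\int_Uf^{q-1}\norm{\nabla f}_*\norm T.
\end{equation}
By Young's inequality,
\begin{equation}\label{eq:young}
qf^{q-1}\norm{\nabla f}_*\norm T\leq A\norm{\nabla f}_*^p+(a-1)f^s\norm T^{p'}.
\end{equation}
These three inequalities add up to \eqref{eq:transport}.

Suppose that there is equality. Then \eqref{eq:young} forces $\norm{\nabla f}_*^p=\gamma^pf^s\norm T^{p'}$. Since $T$ is locally bounded in $O$ and $s>p$, the functions $(f+\eps)^{1-s/p}$ are locally Lipschitz in $U\cap O$, uniformly in $\eps>0$. So on each component of $U\cap O$, either $f=0$, or $f$ is locally bounded away from $0$. Let $V$ be a component of the second kind.

By the last assertion of Lemma \ref{le:ipp}, the distributional Hessian of $\chi$ has no singular part in $V$. By equality in \eqref{eq:AMGM}, it has the form $\kappa(x)\mathrm{Id}$. For $i\neq j$ we get $\partial_j\kappa=\partial_i\partial_{ij}\chi=0$, so $\kappa$ is constant. With \eqref{eq:MA}, this gives $T=(x-x_1)/\lambda$ and $f=c\norm{x-x_1}^{-\gamma}$ on $V$.

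If $V\neq U$, there is a point of $U\cap\partial V$, and it lies on $\partial O$. Take a ball $B'\subset U$ around it. The convex set $B'\cap O$ is contained in $V$, so $f$ is bounded away from $0$ on it, whereas $f=0$ on $B'\setminus O$. Both sets have positive measure, which is impossible for a Sobolev function. Thus $V=U$. Comparing the supports of the two measures, we find $U=x_1+\lambda L$.
\end{proof}

\begin{prop}\label{pr:target}
If $f\in\X(U)$ and $\int_{\partial U}|f|^q(P_L)_-<\infty$, then $\int_{\partial U}|f|^qP_L\leq\Cst(L)\E(f)$. If equality holds and $f\neq0$, then $U=x_1+\lambda L$ and $f=c\norm{x-x_1}^{-\gamma}$, with $\lambda>0$ and $c\neq0$.
\end{prop}

\begin{proof}
Let $f\neq0$; then $\nabla f\neq0$, as $U$ is connected and has infinite volume. Take $\lambda$ optimal in Lemma \ref{le:scaling}(ii). Apply Lemma \ref{le:transport} to the set $\lambda L$ and the appropriate multiple $\tau|f|$, and then Lemma \ref{le:scaling}(i) with $\beta=\lambda\int_{\partial U}|f|^qP_L$. This gives the inequality, and the form of $U$ and $|f|$ in case of equality. The sign of $f$ is then constant, because $|f|$ is locally bounded away from $0$.
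\end{proof}

\subsection{A partition lemma}

We shall cut a non-convex domain into columns, and send each column onto a convex set of its own. These sets come from the next lemma, a variant of the existence of power diagrams with prescribed masses \cite{AHA}. The useful point is the inclusion \eqref{eq:inclusion}.

Let $h:\R^{n-1}\to\R$ be convex with $h(0)=0$. For a function $\Psi$ on $\R^{n-1}$, write
\[
\Gamma(\Psi)=\{z\in\R^n:\ z_n>h(z')-\Psi(z')\}.
\]
Let $\ell_1,\dots,\ell_N$ be affine functions on $\R^{n-1}$ with distinct slopes and $\ell_i(0)<0$. Given $c\in[-\infty,0]^N$ with $c_{i_0}=0$ for some $i_0$, define the disjoint open convex sets
\[
L_i=\{z\in\Gamma(\ell_i):\ \ell_i(z')+c_i>\ell_j(z')+c_j\text{ for all }j\neq i\}.
\]

\begin{lemm}\label{le:partition}
Let $\Psi=\max_i(\ell_i+c_i)$ and $\Lambda=\bigcup_iL_i$. Up to a null set,
\begin{equation}\label{eq:inclusion}
\Lambda\supset\Gamma(\Psi)\supset\Gamma(\ell_{i_0}).
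\end{equation}
For any $m_1,\dots,m_N\geq0$ with sum $1$, one can choose $c$ so that $J(L_i)=m_iJ(\Lambda)$ for all $i$.
\end{lemm}

\begin{proof}
For almost every $z'$, the maximum defining $\Psi(z')$ is reached at a single index $i$, and then $\ell_i(z')\geq\Psi(z')\geq\ell_{i_0}(z')$. This proves \eqref{eq:inclusion}; in particular $J(\Lambda)>0$.

For $t$ in the simplex $\{t_i\geq0,\ \sum t_i=1\}$, take $c_i=\log(t_i/\max_jt_j)$. Almost everywhere, a single index maximizes $t_i\exp\ell_i(z')$, so by dominated convergence $t\mapsto(J(L_i)/J(\Lambda))_i$ is a continuous map of the simplex into itself. Its $i$-th coordinate vanishes when $t_i=0$, so it maps each face into itself. The linear homotopy to the identity then preserves the boundary. Hence the map has degree one, and is onto.
\end{proof}

\section{Sharp Gagliardo-Nirenberg-Sobolev inequalities}\label{se:sharp}

\subsection{Convex sets}

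\begin{proof}[Proof of Theorem \ref{th:convex}]
(i) Suppose that $K\neq\emptyset$, and note that $-e\notin\overline K$. Since $z\cdot\nu\geq0$ for $z\in K$, we have $P_{K+e}=e\cdot\nu$ on $\partial\Omega$. Proposition \ref{pr:target} gives $S(f)\leq\Cst(K+e)\E(f)$ and, together with \eqref{eq:model}, the equality cases. As $R\to\infty$, the sets $\Omega/R$ decrease to $K$ up to a null set, so the constant is optimal by Lemma \ref{le:blowup}.

Suppose that $K=\emptyset$. Let $V(R)=|\Omega\cap\{|x|<R\}|$; then $V(R)/R^n$ decreases to $0$. As $\varphi$ lies above a linear function, there is $k\geq1$ such that $|(x',\varphi(x'))|\leq kR$ whenever $x\in\Omega$ and $|x|<R$. For $f=\eta_{kR}$, we thus have
\[
S(f)\geq\frac{V(R)}{2R},\qquad \E(f)\leq CR^{-q\theta}V(R)^{q\theta/p+1-\theta}=C\,\frac{V(R)}R\left(\frac{V(R)}{R^n}\right)^{1/(\alpha-n)}.
\]
Hence $D(\Omega)=\infty$.

(ii) Take $L=\Omega+e$. By convexity, $P_L(x)=(x+e)\cdot\nu$, that is, $P_L\dd\mathcal H^{n-1}=P\dd x'$. The inequality is then Proposition \ref{pr:target}. Since $P\leq1$ and $\alpha>n-1$, the function $f_0^qP_+$ is integrable. By \eqref{eq:model} and monotone convergence, so is $f_0^qP_-$, and $f_0$ gives equality.
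\end{proof}

\subsection{Lipschitz epigraphs}

If $\Omega$ is a cone, then $\Omega+e=\{z_n-\varphi(z')>1\}$, and polar coordinates give
\begin{equation}\label{eq:polar}
I(\Omega+e)=\frac1{\alpha-n}\int_{\mathbb S^{n-1}}(\omega_n-\varphi(\omega'))_+^{\alpha-n}\norm\omega^{-\alpha}\dd\omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $h$ is finite, convex and positively homogeneous. By \eqref{eq:polar}, $w(\xi)=1/\Cst(K_\xi+e)$ is positive and continuous. The sets $L^\xi=w(\xi)(K_\xi+e)$ satisfy $\Cst(L^\xi)=1$. Let $f\neq0$; replacing it by $|f|$, we assume $f\geq0$. By Lemma \ref{le:scaling}(ii), there is $\lambda>0$ such that
\begin{equation}\label{eq:lambda}
\Phi(I_0,f)=\lambda\E(f),\qquad\text{where } I_0=I(\lambda L^\xi)\text{ does not depend on }\xi.
\end{equation}

Choose a supporting affine function of $\psi$ at each point of a dense sequence, and let $\psi_N$ be the maximum of the first $N$ of them. Then $\psi_N\uparrow\psi$ locally uniformly, and $\nabla\psi_N\to\nabla\psi$ boundedly almost everywhere. Let $\Omega_N\subset\Omega$ be the epigraph of $\varphi_N=\varphi+\psi-\psi_N$.

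\medskip
\textbf{1.} \emph{The inequality on $\Omega_N$.} Let $0\leq g\in C_c^\infty(\R^n)$ be not identically zero on $\Omega_N$. Write $\psi_N=\max_i(\xi_i\cdot x'+b_i)$, with distinct slopes $\xi_i$. Let $U_i$ be the set of points of $\Omega_N$ where the $i$-th term is the only maximal one. A nonempty $U_i$ is the part of a Lipschitz epigraph above an open convex polyhedron. It is connected, has infinite volume, and has locally Lipschitz boundary.

Apply Lemma \ref{le:partition} with $\ell_i(z')=\xi_i\cdot z'-\lambda w(\xi_i)$, so that $\Gamma(\ell_i)=\lambda L^{\xi_i}$. We obtain $c$ and $\tau>0$ such that
\begin{equation}\label{eq:masses}
J(L_i)=\tau^s\int_{U_i}g^s\qquad\text{for all }i.
\end{equation}
Call $i$ active if this number is positive; $c_i$ is then finite. Let us bound $P_{L_i}$ on $\partial U_i$ for an active $i$. Up to a negligible set, this boundary consists of a piece of the graph of $\varphi_N$, and of vertical walls, each shared with one $U_j$.

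On the graph, $\nu\dd\mathcal H^{n-1}=(\xi_i-\nabla(\varphi+\psi),1)\dd x'$. For $z\in L_i$,
\[
z\cdot(\xi_i-\nabla(\varphi+\psi),1)\geq z_n+\xi_i\cdot z'-h(z')>\lambda w(\xi_i),
\]
so that
\begin{equation}\label{eq:bottom}
P_{L_i}\dd\mathcal H^{n-1}\geq\lambda w(\xi_i)\dd x'.
\end{equation}
On the wall shared with $U_j$, we have $\nu=(\xi_i-\xi_j,0)/|\xi_i-\xi_j|$. If $j$ is not active, $g$ vanishes on this wall. If $j$ is active, the inequality $\ell_i+c_i>\ell_j+c_j$ on $L_i$ gives
\[
P_{L_i}\geq\kappa_{ij}:=\frac{\lambda w(\xi_i)-\lambda w(\xi_j)-c_i+c_j}{|\xi_i-\xi_j|}=-\kappa_{ji}.
\]
Now apply Lemma \ref{le:transport} to $\tau g$, $U_i$ and $L_i$, insert these bounds, and sum over the active indices. The contributions of the walls cancel in pairs, and $\sum_iI(L_i)=I(\Lambda)$. Enlarging the volume integrals from $\Omega_N$ to $\Omega$ and using Lemma \ref{le:scaling}(i), we get
\begin{equation}\label{eq:polyhedral}
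\lambda\int_{\R^{n-1}}g^q(x',\varphi_N(x'))\,w(\nabla\psi_N(x'))\dd x'\leq\Phi(I(\Lambda),g).
\end{equation}
Moreover, $I(\Lambda)\geq I_0$ by \eqref{eq:inclusion}.

\medskip
\textbf{2.} \emph{Passing to the limit.} By Lemma \ref{le:approx}, there are $0\leq g_k\in C_c^\infty(\R^n)$ converging to $f$ in $\X(\Omega)$, and their traces converge in $L^q(\R^{n-1})$. By dominated convergence, we can choose $N_k\to\infty$ so that, for $g=g_k$ and $N=N_k$, the integral in \eqref{eq:polyhedral} tends to the left-hand side of \eqref{eq:main}, which we call $S_w(f)$. Let $\Lambda_k$, $\Psi_k$ and $\ell^k$ be the corresponding $\Lambda$, $\Psi$ and $\ell_{i_0}$. Since $\Phi$ decreases in its first argument,
\begin{equation}\label{eq:limit}
\lambda S_w(f)\leq\liminf_{k\to\infty}\Phi(I(\Lambda_k),g_k)\leq\Phi(I_0,f)=\lambda\E(f).
\end{equation}
This proves \eqref{eq:main}.

\medskip
\textbf{3.} \emph{Equality.} The stated conditions are sufficient by \eqref{eq:model}. Conversely, suppose that $S_w(f)=\E(f)$. Then \eqref{eq:limit} forces $I(\Lambda_k)\to I_0$. The convex functions $\Psi_k$ are uniformly Lipschitz, $\Psi_k\geq\ell^k$, and $\Psi_k(0)\leq0$. Along a subsequence, $\ell^k\to\ell^\infty$, where $\ell^\infty(z')=\xi\cdot z'-\lambda w(\xi)$ for some $\xi$, and $\Psi_k\to\Psi_\infty\geq\ell^\infty$ locally uniformly. By Fatou's lemma and \eqref{eq:inclusion},
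\[
I(\Gamma(\Psi_\infty))\leq\lim_kI(\Lambda_k)=I_0=I(\Gamma(\ell^\infty)).
\]
Therefore $\Psi_\infty=\ell^\infty$, and by convexity $\nabla\Psi_k\to\xi$ almost everywhere.

In step 1, $\nabla\psi_N=\xi_i$ on $U_i$ and $\nabla\Psi=\xi_i$ on $L_i$. So \eqref{eq:masses} gives
\[
\frac{\int_{\Omega_{N_k}}g_k^s\,|\nabla\psi_{N_k}-\xi|}{\int_{\Omega_{N_k}}g_k^s}=\frac1{J(\Lambda_k)}\int_{\Lambda_k}|\nabla\Psi_k(z')-\xi|\,\norm z^{-p'a}\dd z.
\]
All slopes lie in a fixed compact set. Hence the $\Lambda_k$ avoid a fixed neighbourhood of $0$, and $J(\Lambda_k)$ is bounded below by \eqref{eq:inclusion}. The right-hand side thus tends to $0$, and Fatou's lemma yields $\nabla\psi(x')=\xi$ for almost every $x\in\{f>0\}$.

Let $\ell$ be the supporting affine function of $\psi$ with slope $\xi$, let $F=\{\psi=\ell\}$, and let $U\subset\Omega$ be the epigraph of $\varphi+\psi-\ell$. The sets $U$ and $\Omega$ coincide above the closed set $F$, and $f$ vanishes above its complement. Restricting $f$ to $U$ therefore changes neither its trace nor $\E(f)$, and $w(\xi)S(f)=\E(f)$ on $U$. As in \eqref{eq:bottom}, $P_{L^\xi}\dd\mathcal H^{n-1}\geq w(\xi)\dd x'$ on $\partial U$. So there is equality in Proposition \ref{pr:target}, for the original signed function as well. Hence $U=x_1+K_\xi+te$ with $t>0$, and $f=c\norm{x-x_1}^{-\gamma}$ on $U$. In particular $f$ vanishes nowhere on $U$. Thus $F=\R^{n-1}$, $\psi=\ell$ and $\Omega=U$.
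\end{proof}

\begin{proof}[Proof of Corollary \ref{co:saddle}]
Take $\psi(y,z)=\varphi_2(z)$, so that $h(y,z)=\varphi_1^\infty(y)$. Theorem \ref{th:main} gives the upper bound on $D(\Omega)$, and shows that a nonzero function can reach this bound only on a translate of a convex cone. If $\varphi_1$ is homogeneous and $\xi=\nabla\varphi_2(z_0)$, the blow-up of $\Omega$ at the boundary point above $(0,z_0)$ is $K_\xi$. Lemma \ref{le:blowup} then gives $D(\Omega)\geq\Cst(K_\xi+e)$. If $\varphi_2$ is homogeneous, $\Omega/R$ converges as $R\to\infty$ to the epigraph of $\varphi_1^\infty-\varphi_2$, and the same lemma reduces us to the previous case.
\end{proof}

\subsection{Non-convex cones}\label{se:cones}

Lemma \ref{le:transport} cannot be used with the non-convex set $L=\Omega+e$. We replace it by a family of isoperimetric inequalities, one for each level of $f$. They are proved by comparing the cross-section with a round sphere, a symmetrization known for Riemannian cones (see Morgan and Ritor\'e \cite{MR}). We refer to \cite{maggi} for sets of finite perimeter. Multiplying the norm by a constant does not affect \eqref{eq:Z}, so for part (i) we assume that $\norm e=1$.

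\begin{lemm}\label{le:iso}
Under the assumptions of Theorem \ref{th:cones}(i), with $\delta$ small enough, $\norm{x+e}>1$ on $\Omega$ and the following holds. Let $R>1$, and let $E\subset\Omega$ have finite positive volume, finite perimeter in $\Omega$, and outer normal $\nu_E$. Then
\begin{equation}\label{eq:iso}
\int_{\partial^*E\cap\Omega}\left(R\norm{\nu_E}_*-e\cdot\nu_E\right)\geq n\,|(\Omega+e)\cap RB|^{1/n}|E|^{1-1/n}.
\end{equation}
Equality implies that $E=\Omega\cap r_0(RB-e)$ for some $r_0>0$, up to a null set.
\end{lemm}

\begin{proof}
Put $\rho=R/(R-1)$ and $W=(RB-e)/(R-1)=\rho B-(\rho-1)e$. With $\sigma_W$ the support function of $W$, we have to show that $\int_{\partial^*E\cap\Omega}\sigma_W(\nu_E)\geq n|W\cap\Omega|^{1/n}|E|^{1-1/n}$.

\medskip
\textbf{1.} \emph{An ellipsoid in $W$.} Let $\zeta_z$ be the gradient of the norm at $z$. For small $u\in\R^{n-1}$ we have $\zeta_e\cdot(u,1)>0$. In particular, $\norm{x+e}\geq\zeta_e\cdot(x+e)>1$ on $\Omega$ if $\delta$ is small. Let $y(u)=b(u)(u,1)$, with $b(u)>0$, be the point of $\partial W$ in the direction $(u,1)$. Since $B\subset W\subset\{\zeta_e\cdot x\leq1\}$, we have $y(u)\to e$ as $u\to0$, uniformly in $\rho$. The same is true of the unit vector $z=e+(y-e)/\rho$. By the implicit function theorem, $y$ is $C^2$ and
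\[
\mathrm Dy\,v=b\left((v,0)-\frac{\zeta_z\cdot(v,0)}{\zeta_z\cdot(u,1)}(u,1)\right)\in\zeta_z^\perp,\qquad v\in\R^{n-1}.
\]
There are therefore $\delta_0,c_0>0$, depending only on the norm, such that for $|u|<\delta_0$,
\begin{equation}\label{eq:smooth}
\norm{y-e}\leq1,\qquad\tfrac12\leq b^n\leq2,\qquad\norm{tz+2c_0\,\mathrm Dy\,v}^2\leq t^2+|v|^2\quad(t\in\R,\ v\in\R^{n-1}).
\end{equation}
Indeed, $\mathrm Dy$ is uniformly bounded, and $\norm{z+x}^2\leq1+C|x|^2$ for $x\in\zeta_z^\perp$, by Taylor's formula if $x$ is small and by the triangle inequality otherwise.

Let $t^2+|v|^2\leq1$. We have
\[
ty+2c_0\,\mathrm Dy\,v+(\rho-1)e=(\rho-1+t)z+2c_0\,\mathrm Dy\,v+(1-t)\frac{\rho-1}\rho(e-y).
\]
By \eqref{eq:smooth}, the norm of this vector is at most
\[
\sqrt{\rho^2-2(1-t)(\rho-1)}+(1-t)\frac{\rho-1}\rho\leq\rho.
\]
So $ty+2c_0\,\mathrm Dy\,v\in W$, which gives
\begin{equation}\label{eq:ellipsoid}
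\sigma_W(\xi)\geq\left((\xi\cdot y)^2+4c_0^2\,|\mathrm Dy^{\mathsf T}\xi|^2\right)^{1/2},\qquad\xi\in\R^n.
\end{equation}

\medskip
\textbf{2.} \emph{A one-dimensional inequality.} Let $\mathcal I(m)$ be the perimeter of a cap of $\mathbb S^{n-1}$ of measure $m|\mathbb S^{n-1}|$, divided by $|\mathbb S^{n-1}|$. This function is continuous, and $\mathcal I(m)\leq C_n\min(m,1-m)^{\frac{n-2}{n-1}}$. We claim that, for $g:(0,\infty)\to[0,1]$ of locally bounded variation with $\int r^{n-1}g\dd r<\infty$,
\begin{equation}\label{eq:1D}
\mathcal F(g):=\int_0^\infty nr^{n-1}\left|\left(\mathrm Dg,\ \frac{\mathcal I(g)}r\dd r\right)\right|\geq n\left(\int_0^\infty nr^{n-1}g\dd r\right)^{1-1/n},
\end{equation}
where the bars denote the total variation of a vector measure.

If $g$ is smooth with compact support, consider the subset of $\R^n$ whose section by the sphere of radius $r$ is the cap around $re$ of relative measure $g(r)$. Off the axis, which is negligible since $n\geq3$, its boundary is a hypersurface of revolution of area $|\mathbb S^{n-1}|\mathcal F(g)/n$. So \eqref{eq:1D} is the Euclidean isoperimetric inequality for this set. In general, restricting $g$ to $(r_1,r_2)$ increases $\mathcal F$ by at most $nr_1^{n-1}+nr_2^{n-1}g(r_2)$, which tends to $0$ along suitable $r_1\to0$, $r_2\to\infty$. We then mollify. By Jensen's inequality and the $L^1$ convergence of $\mathcal I(g_\eps)$, we have $\limsup\mathcal F(g_\eps)\leq\mathcal F(g)$, and the claim follows.

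\medskip
\textbf{3.} \emph{Slicing.} Take $\delta=\min(\delta_0,c_0/(16C_n))$. The map $(r,u)\mapsto ry(u)$ is a diffeomorphism from $(0,\infty)\times\Sigma$ onto $\Omega$, with Jacobian $r^{n-1}b^n$. The probability density $\mu=b^n/(n|W\cap\Omega|)$ on $\Sigma$ lies between $1/(4|\Sigma|)$ and $4/|\Sigma|$. Hence, for $F\subset\Sigma$ and $m=\int_F\mu$,
\begin{equation}\label{eq:section}
c_0\int_\Sigma\mu\,|\mathrm D\mathbf 1_F|\geq\frac{c_0\Is(\Sigma)}{16}\min(m,1-m)^{\frac{n-2}{n-1}}\geq\mathcal I(m).
\end{equation}
Write $\mathbf 1_E$ in the coordinates $(r,u)$, and let $g(r)=\int_\Sigma\mathbf 1_E(r,u)\mu(u)\dd u$. The $r$-marginal of $\mu|\mathrm D_r\mathbf 1_E|$ dominates $|\mathrm Dg|$. By slicing and \eqref{eq:section}, that of $c_0\mu|\mathrm D_u\mathbf 1_E|$ dominates $\mathcal I(g)\dd r$. Starting from \eqref{eq:ellipsoid}, we find
\begin{align*}
\frac1{|W\cap\Omega|}\int_{\partial^*E\cap\Omega}\sigma_W(\nu_E)
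&\geq\int nr^{n-1}\mu\left|\left(\mathrm D_r\mathbf 1_E,\tfrac{2c_0}r\mathrm D_u\mathbf 1_E\right)\right|\\
&\geq\int nr^{n-1}\mu\left|\left(\mathrm D_r\mathbf 1_E,\tfrac{c_0}r\mathrm D_u\mathbf 1_E\right)\right|
\geq\mathcal F(g)\geq n\left(\frac{|E|}{|W\cap\Omega|}\right)^{1-1/n}.
\end{align*}
This is \eqref{eq:iso}. Equality in the second inequality forces $\mathrm D_u\mathbf 1_E=0$. As $\Sigma$ is connected, $\mathbf 1_E=g(r)$. The essential supremum $r_0$ of $\{g=1\}$ is then finite, and $\mathcal F(g)\geq nr_0^{n-1}$. Equality in \eqref{eq:1D} thus requires $g=\mathbf 1_{(0,r_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cones}(i)]
Let $L=\Omega+e$, $I=I(L)$ and $J=J(L)$. By \eqref{eq:model}, it suffices to prove $S(f)\leq\Cst(L)\E(f)$ and to identify the cases of equality. As in Proposition \ref{pr:target}, we may assume $f\geq0$, $f\neq0$. We dilate $f$ so that $\lambda=1$ is optimal in Lemma \ref{le:scaling}(ii), and multiply it by a constant so that $\int f^s=J$.

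For $t>0$, let $E_t=\{f>t\}$ and $M(t)=\int_{E_t}f^s$. We have $M(t)<J$, since $|E_t|<\infty$ and a Sobolev function on $\Omega$ cannot skip the values in $(0,t]$. For $m\in[0,J)$, define $r(m)\geq1$ by $J(L\cap r(m)B)=m$, and let $f^*(m)=\inf\{t:M(t)\leq m\}$. Thus $f^*(m)>t$ if, and only if, $m<M(t)$. Under Lebesgue measure on $(0,J)$, $f^*$ has the distribution of $f$ under $f^s\dd x$, and $r$ has that of $\norm z$ under $\norm z^{-p'a}\mathbf 1_L\dd z$. Setting $R(t)=r(M(t))$, we obtain
\[
|E_t|=\int_0^{M(t)}(f^*)^{-s},\qquad|L\cap R(t)B|=\int_0^{M(t)}r^{p'a},\qquad\int_\Omega f^sR(f)^{p'}\leq\int_0^Jr^{p'}=I,
\]
where the inequality uses $M(f^*(m))\leq m$.

For almost every $t$, Lemma \ref{le:iso}, the arithmetic-geometric mean inequality and H\"older's inequality give
\begin{equation}\label{eq:levels}
\begin{aligned}
\int_{\partial^*E_t\cap\Omega}\left(R(t)\norm{\nu_{E_t}}_*-e\cdot\nu_{E_t}\right)+(a-n)|E_t|
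&\geq a\,|L\cap R(t)B|^{1/a}|E_t|^{1-1/a}\\
&\geq a\int_0^{M(t)}r^{p'}(f^*)^{-q}.
\end{aligned}
\end{equation}
Integrate against $qt^{q-1}\dd t$. By the coarea formula on the left and Fubini's theorem on the right,
\[
q\int_\Omega f^{q-1}R(f)\norm{\nabla f}_*-S(f)+(a-n)\int_\Omega f^q\geq aI.
\]
Inequality \eqref{eq:young}, with $R(f)$ in place of $\norm T$, turns this into
\[
I+S(f)\leq A\int_\Omega\norm{\nabla f}_*^p+(a-n)\int_\Omega f^q.
\]
By Lemma \ref{le:scaling}, $S(f)\leq\Phi(I,f)=\Cst(L)\E(f)$.

If equality holds, it holds in \eqref{eq:levels} for almost every $t$. Equality in H\"older's inequality gives $f^*=c\,r^{-\gamma}$ for some $c>0$. So, for $t<c$, $R(t)=(c/t)^{1/\gamma}$ and $|E_t|=c^{-s}|L\cap R(t)B|$. Equality in Lemma \ref{le:iso} gives $E_t=\Omega\cap r_0(R(t)B-e)$, and comparing volumes shows that $r_0=c^{-s/n}$ does not depend on $t$. Hence $f$ is a multiple of $\norm{x+r_0e}^{-\gamma}$.
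\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cones}(ii)]
Convexity is sufficient by Theorem \ref{th:convex}. Conversely, let $\xi=\nabla\varphi(y')$ at a point of differentiability, and $H=\{x_n>\xi\cdot x'\}$. This half-space is a blow-up of $\Omega$, so \eqref{eq:Z} and Lemma \ref{le:blowup} give $I(\Omega+e)\leq I(H+e)$ for every norm.

Fix $v\in\mathbb S^{n-1}$, and take $\norm z_\eps^2=|z|^2-(1-\eps)(z\cdot v)^2$. The measures $\norm\omega_\eps^{-\alpha}\dd\omega$ are even, their densities stay bounded away from the points $\pm v$, and their mass tends to infinity as $\eps\to0$, because $\alpha>n-1$. Once normalized, they converge to $(\delta_v+\delta_{-v})/2$. Choose $v$ proportional to $(x',1)$, with $x'$ so small that $-v$ does not contribute to \eqref{eq:polar}, either for $\Omega$ or for $H$. In the limit, we obtain $\varphi(x')\geq\xi\cdot x'$. By homogeneity this holds for all $x'$, with equality at $y'$. So $\varphi$ agrees on a dense set, hence everywhere, with a supremum of linear functions.
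\end{proof}

\begin{rmrk}
The assumption on $\Is(\Sigma)$ cannot be removed. Let $n\geq3$ and $M>0$. Let $\vartheta(x')$ be the angle between $x'$ and the first basis vector $e_1$, and let $\Omega_\eps$ be the epigraph of $M|x'|(2-\eta(\vartheta(x')/\eps))$. This is the cone $\{x_n>2M|x'|\}$ with a thin fin added. Fix a smooth $f$, equal to $1$ near $(e_1,M)$ and compactly supported away from that cone. Then
\[
S(f)\geq c\,\eps^{n-2},\qquad\E(f)\leq C\eps^{(n-2)(1+1/(\alpha-n))},
\]
so $D(\Omega_\eps)\to\infty$ as $\eps\to0$, while $\Cst(\Omega_\eps+e)$ stays bounded. The tangent cones of $\Omega_\eps$ at the other boundary points are half-spaces $H=\{x_n>\xi\cdot x'\}$, and $\Cst(H+e)$ is bounded independently of $\xi$ by \eqref{eq:polar}. Thus, on general cones, $D(\Omega)$ is not even bounded in terms of the values of $\Cst(\,\cdot+e)$ on the tangent cones.
\end{rmrk}

\appendix

\section{Approximation and integration by parts}\label{se:app}

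Let $U$ have locally Lipschitz boundary, and $f\in\X(U)$. Since $s=p'(q-1)$, the function $|f|^q$ has an integrable gradient. Since $a\geq n$, H\"older's inequality also gives, as $k\to\infty$,
\begin{equation}\label{eq:cutoff}
\begin{aligned}
\int_U|f|^q|\nabla\eta_k|&\leq Ck^{n/a-1}\norm f^q_{L^s(U\cap\{|x|>k\})}\to0,\\
\norm{f\nabla\eta_k}_{L^p(U)}&\leq Ck^{n/a-1}\norm f_{L^s(U\cap\{|x|>k\})}\to0.
\end{aligned}
\end{equation}

\subsection{Smooth functions with compact support}

\begin{lemm}\label{le:approx}
Let $\Omega$ be a locally Lipschitz epigraph. Then $S(f)=-\int_\Omega\partial_n|f|^q$ on $\X(\Omega)$, and the trace is continuous from $\X(\Omega)$ to $L^q(\R^{n-1})$. Every $f\in\X(\Omega)$ is a limit of functions of $C_c^\infty(\R^n)$, which can be taken nonnegative if $f$ is.
\end{lemm}

\begin{proof}
On almost every vertical half-line, $|f|^q$ is absolutely continuous with integrable derivative. It tends to its trace at the boundary, and to $0$ at infinity because $f\in L^s$. This gives the formula, and $S(f)\leq q\norm f_{L^s}^{q-1}\norm{\partial_nf}_{L^p}$. By \eqref{eq:cutoff}, $\eta_kf\to f$ in $\X(\Omega)$. If $f$ has bounded support, the translates $f(\cdot+\eps e)$ are defined near $\overline\Omega$ and converge to $f$, and it remains to mollify them.
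\end{proof}

\subsection{The boundary term}

The truncation of slopes below is the one used in \cite{ZZZ} for convex cones.

\begin{lemm}\label{le:ipp}
In the setting of the proof of Lemma \ref{le:transport}, inequality \eqref{eq:ipp} holds. If $f\geq c>0$ near the closure of an open ball $B'\Subset U\cap O$, one may add $c^q\Delta_s\chi(B')$ to its left-hand side, where $\Delta_s\chi$ is the singular part of the distributional Laplacian of $\chi$.
\end{lemm}

\begin{proof}
Let $\chi^*$ be the Legendre transform of $\chi$. For large $R$, put
\[
\chi_R(x)=\sup\{x\cdot z-\chi^*(z):\ z\in\overline L\cap RB\}.
\]
This is a convex Lipschitz function on $\R^n$, with $\chi_R\leq\chi$ and $\nabla\chi_R\in\overline L\cap RB$. It coincides with $\chi$ wherever $T\in\overline L\cap RB$. So, almost everywhere on $\{f>0,\ \norm T\leq R\}$, the two functions have the same gradient and the same Alexandrov Hessian. In particular, $\norm{\nabla\chi_R}\leq\norm T$ almost everywhere on $\{f>0\}$. Also, $\chi_R=\chi$ near $\overline{B'}$ for large $R$.

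Let $\chi_{R,\eps}$ be a mollification of $\chi_R$. Its gradient lies in the convex set $\overline L$, so $\nabla\chi_{R,\eps}\cdot\nu\geq P_L$ on $\partial U$. The Gauss-Green formula for $\eta_kf^q\in W^{1,1}(U)$ gives
\[
\int_U\eta_kf^q\Delta\chi_{R,\eps}+\int_{\partial U}\eta_kf^qP_L\leq-\int_U\nabla(\eta_kf^q)\cdot\nabla\chi_{R,\eps}.
\]
The function $\Delta\chi_{R,\eps}$ is the sum of the mollifications of $\Delta\chi_R$ and $\Delta_s\chi_R$, both nonnegative. Let $\eps\to0$, using Fatou's lemma for the first and weak convergence on $B'$ for the second. Then let $k\to\infty$, using \eqref{eq:cutoff} and the integrability of $f^q(P_L)_-$. We obtain
\[
\int_{\{f>0,\,\norm T\leq R\}}f^q\Delta\chi+c^q\Delta_s\chi(B')+\int_{\partial U}f^qP_L\leq q\int_Uf^{q-1}\norm{\nabla f}_*\norm T,
\]
the middle term being omitted if no ball is given. Letting $R\to\infty$ concludes the proof.
\end{proof}

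\end{document}
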